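# MAXIMAL STABILITY RANGE OF SPATIAL SOLITONS FOR STRONG GAIN DIFFUSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is proved that strong gain diffusion extends the stability range of bright solitons in a laser with saturable absorber to the largest possible pump interval. This interval lies between the lasing thresholds for the bleached and the unbleached absorber. The result holds for the one-dimensional, purely diffusive resonator, with any absorber parameters and any gain relaxation rate. For large diffusion coefficient $d$, the gap left at the lower end is exactly of order $(\ln^2 d/d)^{2/9}$, and the gap at the upper end is at most exponentially small in $\sqrt d$. The solitons are nonlinearly stable, and they exist even where the laser has no homogeneous lasing state.

### I. Introduction

Bright solitons in subcritical systems are usually explained with the help of an extended state of nonzero intensity. The soliton is regarded either as one cell of a pattern, a picture associated with Thual and Fauve [1], or as a pair of locked switching fronts, as in the laser solitons of Rosanov and coworkers [2].

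Staliunas [3] showed that diffusion of a saturable gain enhances the modulation of the upper homogeneous branch. He inferred that it widens the stability range of solitons of both kinds, and confirmed this by one-dimensional simulations for one set of laser parameters and moderate diffusion. Later studies of related models are also largely numerical. They give stability borders of laser solitons with spectral filtering [4], stabilization by transverse diffusion in bidirectional lasers [5], and effects of carrier diffusion on turbulent emission [6]. To our knowledge, the stabilization found in [3] has not been proved, and its extent has not been determined.

The closest rigorous work is that of Doelman, Hek and Valkhoff [7]. They used an Evans function to show that a Ginzburg–Landau pulse can be stabilized by a mode that diffuses over long distances. The underlying feedback is also known from spike autosolitons in monostable reaction–diffusion systems [8], and from mode locking with a gain saturated by the pulse energy [9]. In [7] the pulse is built on a fixed solution of a second-order equation. The field equation of [3] is of fourth order, and the solitons found below become infinitely wide and high as $d\to\infty$, so a different method is needed.

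We determine the limiting stability range for the model simulated in [3], without adiabatic elimination of the gain. Section II states the results and derives the restrictions that every soliton obeys. The solitons are constructed in Section III, and their stability is proved in Section IV.

### II. General case

The equations of [3] for the field $A$ and the gain $D$, in one dimension and without diffraction, are

$$\partial_tA=(D-1)A-\frac{\alpha_0A}{1+|A|^2/I_S}-g\,\partial_x^4A, \tag{1.a}$$

$$\partial_tD=\gamma\,(D_0-D-D|A|^2+d\,\partial_x^2D). \tag{1.b}$$

Here $D_0>0$ is the pump. The unsaturated loss $\alpha_0$, saturation intensity $I_S$, filter coefficient $g$ and relaxation rate $\gamma$ are arbitrary fixed positive numbers.

A *soliton* is a stationary solution with $0\ne A\in H^4(\mathbb R)$ and $D-D_0\in H^2(\mathbb R)$. It is called *stable* if it is Liapunov stable in $H^2\times H^1$ and every nearby solution converges exponentially to a shifted and phase-rotated copy of it. Perturbations may be complex and need have no symmetry.

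**Theorem.** *There are positive constants $C,c,d_0$, depending only on $\alpha_0,I_S,g,\gamma$, such that the following holds for $d\ge d_0$.*

*1) A real, even, stable soliton exists for every pump in the interval*

$$1+C\left(\frac{\ln^2d}{d}\right)^{2/9}\le D_0\le1+\alpha_0-e^{-c\sqrt d}. \tag{2}$$

*2) No soliton exists for $D_0\le1+c(\ln^2d/d)^{2/9}$. For $D_0>1+\alpha_0$ every soliton is linearly unstable.*

*3) Let $d\to\infty$ within (2), with $(D_0-1)(d/\ln^2d)^{2/9}\to\infty$. The solitons in 1) can be chosen so that their rescaled profile tends to the fundamental mode of a clamped beam, and*

$$\int|A|^2dx\sim2(D_0-1)\sqrt d,\qquad \alpha_0I_SX^5\ln X\sim k^4g\,(D_0-1)\sqrt d. \tag{3}$$

*Here $X$ is the distance from the centre to the nearest zero of $A$, and $k\approx2.365$ is the first positive root of $\tan k+\tanh k=0$.*

We measure time in units of $1/\alpha_0$ and length in units of $(g/\alpha_0)^{1/4}$, and put $A=\sqrt{I_S}\,u$ and $D=1+\alpha_0n$. Then

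$$\partial_tu=-u''''+nu-f(u),\qquad f(u)=\frac{u}{1+|u|^2}, \tag{4.a}$$

$$\Gamma^{-1}\partial_tn=\ell^2n''+\varepsilon-n-\sigma D|u|^2, \tag{4.b}$$

where $\varepsilon=(D_0-1)/\alpha_0$, $\ell=\sqrt d\,(\alpha_0/g)^{1/4}$, $\sigma=I_S/\alpha_0$ and $\Gamma=\gamma/\alpha_0$. Below, $c$ and $C$ are positive constants that may change from line to line, and $\|\cdot\|$ is the $L^2$ norm.

For any soliton the maximum principle gives $D>0$. The depletion $m=\varepsilon-n$ therefore satisfies

$$m(x)=\frac{\sigma}{2\ell}\int e^{-|x-s|/\ell}D|u|^2\,ds>0,\qquad|m'|\le m/\ell. \tag{5}$$

Two identities follow from the stationary form of (4.a). With $F(u)=\frac12\ln(1+|u|^2)$,

$$H=\operatorname{Re}(u'\bar u''')-\tfrac12|u''|^2+F(u)-\tfrac12n|u|^2\quad\text{obeys}\quad H'=-\tfrac12n'|u|^2,\quad H(-\infty)=0. \tag{6}$$

With $\mathcal E=|u''|^2+|u|^2/(1+|u|^2)+m|u|^2$ and a smooth real cutoff $\chi$,

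$$\int\chi\,(\mathcal E-\varepsilon|u|^2)=-\operatorname{Re}\int u''(2\chi'\bar u'+\chi''\bar u). \tag{7}$$

**Proof of part 2.** For $\varepsilon>1$ the essential spectrum of the linearization contains $\varepsilon-1>0$. Identity (7) with $\chi=1$ shows that $\varepsilon>0$. It remains to prove $\varepsilon\ge c(\ln\ell/\ell)^{4/9}$, and we may assume that $\varepsilon$ is small.

Divide the line into intervals of length $\varepsilon^{-1/4}$. Let $J$ be the leftmost one for which

$$\int_J\mathcal E<2\varepsilon P_J,\qquad P_J=\int_J|u|^2. \tag{8}$$

Such intervals exist by (7). There are only finitely many, since $\mathcal E\ge|u|^2/2$ for large $|x|$.

We first bound $P_J$ from above. By (8), $\int_JD|u|^2\ge(1-\alpha_0\varepsilon)P_J\ge P_J/2$. Split $J$ into at most $1+|J|/\ell$ pieces of length at most $\ell$. Using (5) on each piece, together with $D\le D_0$ and the Cauchy–Schwarz inequality, gives $\int_Jm|u|^2\ge cP_J^2/(\ell+|J|)$. Hence

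$$P_J\le C\varepsilon\ell\,(1+|J|/\ell). \tag{9}$$

For the opposite bound, (8) and interpolation on $J$ give

$$|J|^2\!\int_J|u'|^2+|J|^4\!\int_J|u''|^2\le CP_J,\qquad |J|\sup_J|u'|\le C\sup_J|u|,\qquad1+\sup_J|u|^2\ge\frac1{2\varepsilon}.$$

Thus $F(u)\ge c\ln(1/\varepsilon)$ on a subinterval $J'$ of length $c|J|$.

In (7), take $\chi=1$ to the left of $J$ and $\chi=0$ to its right. Since (8) fails on every interval to the left, the integral of $\mathcal E$ over that half-line is at most $C\varepsilon P_J$. Then (5) and (6) give $|H|\le C\varepsilon P_J/\ell$ on $J$.

Now integrate $H$ against a bump function on $J'$, integrate the term $u'\bar u'''$ by parts, and use $n\le\varepsilon$. The result is

$$|J|\ln(1/\varepsilon)\le C\varepsilon P_J\,(1+|J|/\ell). \tag{10}$$

If $|J|>\ell\ge1$, then (9) and (10) give $\ln(1/\varepsilon)\le C\varepsilon^{7/4}$, which is false for small $\varepsilon$. Hence $|J|\le\ell$ and $\ln(1/\varepsilon)\le C\varepsilon^{9/4}\ell$. This implies the required bound. ∎

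For comparison, let $d=0$. The net gain of a soliton must be positive somewhere, so

$$D_0>D_b=\min_{I\ge0}\,(1+I)\Big(1+\frac{\alpha_0}{1+I/I_S}\Big). \tag{11}$$

A homogeneous lasing state requires $D_0\ge D_b$ for every $d$. If $I_S\ge\alpha_0/(1+\alpha_0)$, the laser is supercritical and $D_b=1+\alpha_0$. Such a laser has no stable soliton at $d=0$.

### III. Strong gain diffusion, existence of solitons

The soliton will consist of a wide interior, where the absorber is bleached, and two narrow edges. We construct its left half, with a zero at $x=0$ and the centre at $x=L$. All fields in this section are real.

**The edge.** We need a solution of $U''''+f(U)=0$ that decays on the left and has $U'''\to0$ on the right.

Let $\tilde f=f$ on $[-1,1]$ and $\tilde f(U)=U/2$ elsewhere. Its primitive $\tilde F$ with $\tilde F(0)=0$ is convex, and $\frac12\le\tilde f(U)/U\le1$. For $p\in[\frac1{10},\frac74]$, let $U=U_p$ be the unique minimizer of

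$$\int_{-\infty}^0\Big(\tfrac12U''^2+\tilde F(U)\Big),\qquad U(0)=0,\quad U'(0)=p.$$

Put $q=U''(0)$ and $r=U'''(0)$. The first integral gives $2pr=q^2$.

The function $U$ also minimizes $\int(w''^2+Vw^2)$ with the same boundary data, where $V=\tilde f(U)/U$. The minimum equals $pq$. For constant $V$ it would equal $\sqrt2\,V^{1/4}p^2$. Therefore

$$2^{1/4}p\le q\le\sqrt2\,p,\qquad p/\sqrt2\le r\le p. \tag{12}$$

Between $0$ and the nearest critical point, $U<0$ and $U''''>0$, so $U'(x)\le p(1+qx/2p)^2$. At that critical point, therefore,

$$|U|\le\frac{2p^2}{3q}\le U_m:=\frac76\,2^{-1/4}<1.$$

The minimal half-line energy for boundary data $(s,0)$ is even and convex in $s$, and vanishes only at $s=0$. It thus increases strictly with $|s|$. Restrictions of $U$ are minimizers, so the critical values further to the left are no larger in modulus. Hence $|U|\le U_m$ on $x\le0$. There $\tilde f(U)=f(U)$ and $f'(U)\ge2c_0:=f'(U_m)>0$. By this coercivity, $U_p$ depends continuously on $p$ in $H^4(-\infty,0)$.

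For $x\le-1$, the energy on $(-\infty,x)$ is at most $C(U^2+U'^2)(x)$, and this is at most $C$ times the energy on $(x,x+1)$. Consequently $|U|+|U'|\le Ce^{2\beta x}$ for some $\beta>0$, uniformly in $p$.

Continue $U_p$ to $x>0$ by the truncated equation

$$U''''=-h(x,U),\qquad h(x,U)=f\big(\max(U,x^2/40)\big).$$

Since $0<h\le\min(\frac12,40/x^2)$, the limit $\Delta(p)=U_p'''(\infty)=r-\int_0^\infty h$ is continuous in $p$. It has opposite signs at the two ends of the interval.

Take $p=7/4$. As long as $U'''\ge0$, one has $U\ge qx^2/2$, $h=f(U)$ and $U'^2\ge2qU$. Then

$$\int h\,dx\le\frac1{\sqrt{2q}}\int_0^\infty\frac{\sqrt U\,dU}{1+U^2}=\frac{\pi}{2\sqrt q}<1.2<r,$$

so $\Delta(7/4)>0$.

Take $p=1/10$ and suppose $\Delta\ge0$. Then $U'''>0$, and on $[0,2]$

$$p(x+x^2/2)\le U\le p(x+x^2/\sqrt2+x^3/6)<1.$$

Hence $\int h\ge\int_0^2U/2\ge5p/3>r$, a contradiction. So $\Delta(1/10)<0$.

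At any zero of $\Delta$ one has $U'''=\int_x^\infty h>0$, and the truncation is inactive. We call such a solution an *edge*. For $x>0$ it satisfies

$$U\ge x^2/20,\qquad U',U'',U'''>0,\qquad U'''\le\frac C{1+x},\qquad U''^2\ge2F(U)\to\infty. \tag{13}$$

**The beam mode.** Let $\varphi_\kappa(y)$ solve

$$\varphi_\kappa''''=\kappa^4\varphi_\kappa,\qquad\varphi_\kappa(0)=\varphi_\kappa'(0)=\varphi_\kappa'''(1)=0,\quad\varphi_\kappa''(0)=1.$$

Direct solution gives

$$\varphi_\kappa'(1)=\frac{\sinh\kappa\cos\kappa+\sin\kappa\cosh\kappa}{\kappa(\cosh\kappa+\cos\kappa)},\qquad
\varphi:=\varphi_k=\frac1{2k^2}\Big[\frac{\cosh k(1-y)}{\cosh k}-\frac{\cos k(1-y)}{\cos k}\Big].$$

The function $\varphi$ is the fundamental mode of a beam clamped at $y=0$ and $y=2$. It is positive on $(0,2)$, and

$$\int_0^2W''^2\ge k^4\int_0^2W^2\quad\text{for }W\in H_0^2(0,2), \tag{14}$$

with equality only for multiples of $\varphi$. The first integral of the beam equation, and its integral over $(0,1)$, give

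$$\varphi''^2-2\varphi'\varphi'''+k^4\varphi^2=1,\qquad\int_0^1\varphi^2=\frac1{4k^4}. \tag{15}$$

Fix $\tau>0$ so small that, for $|\kappa-k|\le\tau$, the function $\varphi_\kappa$ is positive on $(0,1]$ and $\varphi_\kappa'(1)$ has the sign of $k-\kappa$.

**Trial gain profiles.** Consider any sequence of parameters with

$$\ell\to\infty,\qquad\varepsilon\,(\ell/\ln\ell)^{4/9}\to\infty,\qquad1-\varepsilon\ge\eta:=e^{-c_1\ell}. \tag{16}$$

The constant $c_1$ is fixed below and depends only on $\alpha_0$. If part 1 were false, its counterexamples would form such a sequence. It therefore suffices to find stable solitons for all late terms. All limits refer to this sequence.

Define $\Lambda>1$ by $\sigma\Lambda^5\ln\Lambda=k^4\varepsilon\ell$. For $L\in[\Lambda/2,2\Lambda]$, (16) implies

$$L\to\infty,\qquad L^5\ln L\le C\ell,\qquad\varepsilon L^4\to\infty,\qquad\varepsilon L^5/\ell\to0. \tag{17}$$

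Put $\omega_1=1+1/\alpha_0$. Let $\Omega$ be the set of functions $\omega:[0,\infty)\to[0,\omega_1]$ with $\omega(0)=1$ and Lipschitz constant at most $\omega_1/\ell$. It is convex, and compact under locally uniform convergence. For $\omega\in\Omega$ and $|\kappa-k|\le\tau$ we prescribe

$$n(x)=\varepsilon-(\varepsilon-\kappa^4L^{-4})\,\omega(|x-L|).$$

Then

$$n\le\varepsilon,\qquad D>0,\qquad|n'|\le\omega_1\varepsilon/\ell=o(L^{-5}),\qquad L^4n=\kappa^4+o(1)\ \text{ on }[0,2L]. \tag{18}$$

**The tail.** On $x\le0$ put $\rho=f'(U_p)-n$, and let $\theta=c_0/2\omega_1$. Then $\rho\ge c_0$ on $[-\theta\ell,0]$. We take $c_1=\beta\theta/3$. Since $f'(U)\ge1-3U^2$, also $\rho\ge\eta/2$ for $x\le-\theta\ell$.

Choose a smooth $\xi$ with $0\le\xi\le|x|$, $|\xi'|,|\xi''|\le1$, and $\xi=\theta\ell/2$ for $x\le-\theta\ell$. With $E=e^{\beta\xi}$, define on $H_0^2(-\infty,0)$

$$\|w\|_*^2=\int_{-\infty}^0\big((Ew)''^2+\rho E^2w^2\big).$$

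The $H^2$ norm of $w$ is at most $C\|w\|_*$ on $[-\theta\ell,0]$. Further left $E=\eta^{-3/2}$, and that norm is at most $C\eta\|w\|_*$. In particular, $|w|\le C\rho\|w\|_*$ everywhere.

Multiply the equation $w''''+\rho w=G$ by $E^2w$ and integrate. The terms containing derivatives of $E$ are supported where $\rho\ge c_0$, so they are $O(\beta)\|w\|_*^2$. We fix $\beta$ small enough to obtain $\|w\|_*\le2\|EG/\sqrt\rho\|$.

The function $u=U_p+w$ is a stationary solution of (4.a) if

$$G=nU_p-\big[f(U_p+w)-f(U_p)-f'(U_p)w\big].$$

Here $\|EnU_p/\sqrt\rho\|\to0$, by (18) and the decay of $U_p$. The derivative of the bracket with respect to $w$ is bounded by $C\rho\|w\|_*$. The contraction principle therefore gives a solution with $\|w\|_*\to0$. It has $u(0)=0$ and $u'(0)=p$, and on $x\le0$

$$\|u-U_p\|_{H^4}\to0,\qquad f'(u)-n\ge\rho/2,\qquad\int_{-\infty}^0\frac{u^2+u'^2}{\rho}\le C. \tag{19}$$

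At fixed $\ell$ and $\varepsilon$, this solution is continuous in $(p,\kappa,L,\omega)$. Indeed, the difference of two solutions obeys a linear equation with potential at least $\eta/2$. Its right-hand side $(n_1-n_2)u_2$ tends to zero in $L^2$ by dominated convergence.

Continue $u$ to $[0,L]$ by $u''''=nu-h(x,u)$, and reflect it about $x=L$.

**The interior.** Take any choice of $(p,\kappa,L,\omega)$ along the sequence. After passing to a subsequence, $p\to p_*$ and $\kappa\to\kappa_*$. Then $u\to U=U_{p_*}$ in $C^3$ on bounded intervals.

On $[0,L]$ write $u=z+w$, where now

$$z(0)=0,\quad z'(0)=p,\quad z''(0)=u''(0),\quad z'''(x)=\int_x^Lh(s,u)\,ds,\qquad B:=z''(L).$$

The function $z''$ increases, and

$$\tfrac1{10}\le z''\le B\le C\ln L,\qquad B-z''(x)\le40\ln(L/x). \tag{20}$$

The remainder satisfies $w''''-nw=nz$ and $w(0)=w'(0)=w''(0)=0$. By dominated convergence, $w'''(0)\to\Delta(p_*)$. Passing to the limit in the equation for $w(Ly)/L^3$ gives

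$$u'''(L)\to\tfrac12(\cosh\kappa_*+\cos\kappa_*)\,\Delta(p_*). \tag{21}$$

Suppose now that $u'''(L)=0$. Then $U$ is an edge.

The limiting homogeneous problem for $w$, with the condition $w'''(L)=0$, has only the zero solution, because $\cosh\kappa_*+\cos\kappa_*>0$. Hence $w(Ly)/BL^2$ is bounded in $C^4[0,1]$, and $|w'''|\le CB/L$. It follows that $z''\to U''$ locally, so $B\to\infty$ by (13). By (20), $z''(Ly)/B\to1$ for each $y>0$. Consequently

$$\frac{u(Ly)}{BL^2}\to\varphi_{\kappa_*}(y)\quad\text{in }C^1[0,1]\text{ and in }C^2[\tfrac12,1]. \tag{22}$$

We check that the truncation is inactive. One has $z\ge x^2/20$ and $z\ge x^2z''(x/2)/8$, while (20) gives $B\le Cz''(x/2)\ln(2L/x)$. Thus

$$|w|/z\le C\,(x/L)\ln(2L/x).$$

So $u\ge z/2$ on $[0,y_0L]$ for a small fixed $y_0$. On $[y_0L,L]$, (22) gives $u\ge cBL^2$. Therefore $u\ge x^2/40$ and $h=f(u)$ on all of $[0,L]$. Moreover $u\ge cx^2z''(x/2)$, which implies

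$$\lim_{R\to\infty}\ \limsup\ \sup_{R\le x\le L}\frac{x^2}{u(x)}=0. \tag{23}$$

Suppose that also $u'(L)=0$. Then $\kappa_*=k$, and (6) at $x=L$ reads

$$u''(L)^2+n(L)u(L)^2=\ln(1+u(L)^2)+\int_{-\infty}^Ln'u^2.$$

By (15) and (22), the left side is $(1+o(1))B^2$. The logarithm is $(4+o(1))\ln L$, and the integral is $o(B^2)$ by (18). Hence

$$B^2\sim4\ln L,\qquad P:=\int_{\mathbb R}u^2\sim\frac{2L^5\ln L}{k^4}. \tag{24}$$

Define $m$ by the integral in (5). The tails carry bounded power, $D\to1$ on $[0,2L]$, and $L/\ell\to0$. Therefore

$$\sup m\sim m(L)\sim\frac{\sigma P}{2\ell}\sim\varepsilon\,(L/\Lambda)^5. \tag{25}$$

**Self-consistency.** On the set $[\frac1{10},\frac74]\times[k-\tau,k+\tau]\times[\Lambda/2,2\Lambda]\times\Omega$, consider the map

$$p\mapsto p-u'''(L),\qquad\kappa\mapsto\kappa+u'(L),$$

$$L\mapsto L+\varepsilon-\frac{\kappa^4}{L^4}-m(L),\qquad\omega\mapsto\min\Big(\omega_1,\frac{m(L+\cdot)}{m(L)}\Big),$$

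with the first three components projected back onto their intervals. The last component lies in $\Omega$ because $|m'|\le m/\ell$. The map is continuous, so the Schauder–Tychonoff theorem gives a fixed point. For late terms of the sequence we conclude, in order:

1) By (21) and the signs of $\Delta$, both end values of $p$ are moved inward. The fixed value is interior, so $u'''(L)=0$.

2) Now (22) applies, and both end values of $\kappa$ are moved inward. Hence $u'(L)=0$.

3) Now (25) applies. Since $L^{-4}=o(\varepsilon)$, both end values of $L$ are moved inward. Hence $m(L)=\varepsilon-\kappa^4L^{-4}$ and $L\sim\Lambda$.

4) By (25), the cutoff at $\omega_1$ is inactive. Hence $n=\varepsilon-m$.

Thus $(u,n)$ is a soliton, symmetric about $x=L$. In the original units, (24) and $L\sim\Lambda$ give (3).

### IV. Strong gain diffusion, stability of solitons

Write the perturbed fields as $u+v+i\psi$ and $n+\nu$. The linearization of (4) splits into

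$$\partial_t\psi=-\mathbf L_-\psi,\qquad
\partial_t\begin{pmatrix}v\\ \nu\end{pmatrix}=\mathbf A\begin{pmatrix}v\\ \nu\end{pmatrix}:=\begin{pmatrix}-\mathbf L_+v+u\nu\\ \Gamma[\ell^2\nu''-(1+I_Su^2)\nu-2\sigma Duv]\end{pmatrix}, \tag{26}$$

where $\mathbf L_+=\partial_x^4-n+f'(u)$ and $\mathbf L_-=\partial_x^4-n+1/(1+u^2)$.

The essential spectrum lies in $(-\infty,-\min(1-\varepsilon,\Gamma)]$, and the remaining spectrum consists of isolated eigenvalues of finite multiplicity. The symmetries give $\mathbf L_-u=0$ and $\mathbf A(u',n')=0$. Perturbations that are even and odd about $x=L$ can be treated separately.

We first study the limits of the form $Q_+(v)=\langle\mathbf L_+v,v\rangle$ at the edge and in the interior.

**The edge form.** For an edge $U$, and for $w$ with $w''\in L^2(\mathbb R)$ and $w\in L^2(-\infty,0)$, we claim that

$$Q_{\rm e}(w):=\int_{\mathbb R}\big(w''^2+f'(U)w^2\big)\ge0,\quad\text{with equality only for multiples of }U'. \tag{27}$$

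The integral converges by (13) and Hardy's inequality,

$$\int_0^R\frac{w^2}{(1+x)^4}+\int_0^R\frac{w'^2}{(1+x)^2}\le C\Big(w(0)^2+w'(0)^2+\int_0^Rw''^2\Big), \tag{28}$$

where $C$ is independent of $R$. The function $U'$ belongs to this class and solves the linearized equation. A cutoff argument using (28) then gives $Q_{\rm e}(U',w)=0$ for all $w$.

Let $U(x_0)=1$. Then $f'(U)>0$ for $x<x_0$ and $f'(U)<0$ for $x>x_0$. Minimize the part of (27) over $x<x_0$ at given $Z_1=w(x_0)$ and $Z_2=w'(x_0)$. The minimum is a quadratic form $\sum\mu_{ij}Z_iZ_j$. Its off-diagonal entry is $\mu_{12}=w_1''(x_0)$, where $w_1$ is the minimizer for the data $(1,0)$.

To find the sign of $\mu_{12}$ we use an auxiliary function familiar from beam equations [10]:

$$(w_1'^2-w_1w_1'')''=w_1''^2+f'(U)w_1^2\ge0.$$

The bracket and its derivative vanish at $-\infty$, so the bracket is positive at $x_0$. This means $\mu_{12}<0$.

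Regard $Z_1$, $Z_2$ and $Z(s)=w''(s)$ for $s>x_0$ as a single function $Z$, defined on two points of unit mass and a half-line. For $x>x_0$,

$$w(x)=Z_1+Z_2(x-x_0)+\int_{x_0}^x(x-s)Z(s)\,ds,$$

and all the coefficients are positive. Therefore

$$Q_{\rm e}(w)\ge\int\mu Z^2-\iint K(s,t)Z(s)Z(t),\qquad\mu=(\mu_{11},\mu_{22},1),$$

with a symmetric, strictly positive kernel $K$. By (28), $K$ defines a bounded form on $L^2$.

The function $Z_0$ corresponding to $w=U'$ is strictly positive by (13). It satisfies $\mu Z_0=KZ_0$, because $Q_{\rm e}(U',\cdot)=0$. The usual ground-state substitution turns the lower bound into

$$\frac12\iint K(s,t)Z_0(s)Z_0(t)\Big(\frac{Z(s)}{Z_0(s)}-\frac{Z(t)}{Z_0(t)}\Big)^2.$$

Together with uniqueness of the minimizer on $x<x_0$, this proves (27).

**The interior form.** For $\Phi\in H^2(0,1)$ with $\Phi(0)=0$, define

$$Q_{\rm i}(\Phi)=\int_0^1(\Phi''^2-k^4\Phi^2)+\varphi'''(0)\,\Phi'(0)^2.$$

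Write $\Phi=b\varphi'+W$ with $b=\Phi'(0)$, so that $W(0)=W'(0)=0$. Integration by parts gives

$$Q_{\rm i}(\Phi)=\int_0^1(W''^2-k^4W^2)-2bk^4\varphi(1)W(1). \tag{29}$$

This form is positive for $\Phi\ne0$ in each of the following two cases.

*Odd case: $\Phi(1)=0$ and $\int_0^1\Phi\varphi'=0$.* Here $W(1)=0$, and $W\ne0$ by the orthogonality. Apply (14) to the odd extension of $W$.

*Even case: $\Phi'(1)=0$ and $\int_0^1\Phi\varphi=0$.* The dilation mode $Y=(1-y)\varphi'$ satisfies

$$Y''''-k^4Y=-4k^4\varphi,\quad Y'(0)=1,\quad Y''(0)=\varphi'''(0)-2,\quad Y(0)=Y'(1)=Y'''(1)=0.$$

Also $\int_0^1Y\varphi=1/(8k^4)$, by (15). Hence $Q_{\rm i}(Y,\Phi)=2b$ and $Q_{\rm i}(Y)=3/2$, so that

$$Q_{\rm i}(\Phi)=\tfrac52b^2+Q_{\rm i}(\Phi-bY).$$

The last term is nonnegative by (14), applied to the even extension of $\Phi-bY$. The sum vanishes only for multiples of $\varphi$, and these are excluded.

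**Uniform estimate for $\mathbf L_+$.** Let $v\in H^2$ be even or odd. On $x\le L$ write

$$v=b\,\frac{\sqrt L}{B}\,u'+w,\quad w(0)=0,\qquad N^2=|b|^2+\int_{-\infty}^L|w''|^2+\int_{-\infty}^0\rho|w|^2.$$

By (19) and (22),

$$\|v\|_{L^2(0,L)}\le CL^2N,\qquad\int_{-\infty}^0(|u|+|u'|)(|v|+|w|)\le C\sqrt L\,N. \tag{30}$$

Put $M=|\langle v,u\rangle|/\|u\|$ for even $v$, and $M=|\langle v,u'\rangle|/\|u'\|$ for odd $v$. We claim that, for late terms of the sequence,

$$Q_+(v)\ge cN^2-CL^{-4}M^2. \tag{31}$$

It suffices to consider real $v$. If (31) fails, there is a subsequence, indexed by $j$ and of fixed parity, with $N=1$ and $Q_+(v)+jL^{-4}M^2\le1/j$.

We may assume that $b$ converges, that $u$ tends locally to an edge $U$, and that $w\to w_\infty$ weakly in $H^2_{\rm loc}$. We may also assume that $L^{-3/2}w(Ly)\to W$ weakly in $H^2(0,1)$ and strongly in $C^1[0,1]$. Then $w_\infty(0)=0$ and $W(0)=W'(0)=0$. The function $L^{-3/2}v(Ly)$ tends to $\Phi=b\varphi'+W$. By (22), $\Phi$ satisfies the even or odd condition at $y=1$.

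Since $\mathbf L_+u'=n'u$, integration by parts gives

$$\tfrac12Q_+(v)=T+\int_0^Lf'(u)w^2-\int_0^Lnw^2+\frac{b\sqrt L}{B}\Big[\int_{-\infty}^Ln'u(v+w)-2u''''(L)w(L)\Big], \tag{32}$$

where

$$T=\int_{-\infty}^Lw''^2+\int_{-\infty}^0(f'(u)-n)w^2\ge\tfrac12(1-b^2).$$

The terms of (32) behave as follows.

1) The integrand of $T$ is nonnegative. Apply lower semicontinuity on the disjoint sets $[-R,R]$ and $[L/R,L]$, and let $R\to\infty$. This gives
$$\liminf T\ge\int_{\mathbb R}w_\infty''^2+\int_{-\infty}^0f'(U)w_\infty^2+\int_0^1W''^2.$$

2) Since $|f'(u)|\le u^{-2}$, (23) and (28) make the part $x\ge R$ of the second term uniformly small for large $R$. This term therefore tends to $\int_0^\infty f'(U)w_\infty^2$.

3) By (18), $\int_0^Lnw^2\to k^4\int_0^1W^2$.

4) By (18) and (30), the term containing $n'$ tends to zero. Also $u''''(L)=n(L)u(L)-f(u(L))\sim k^4\varphi(1)B/L^2$, so the boundary term tends to $-2bk^4\varphi(1)W(1)$.

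Comparison with (29) gives

$$0\ge\liminf\tfrac12Q_+(v)\ge Q_{\rm e}(w_\infty)+Q_{\rm i}(\Phi).$$

In particular $Q_+(v)$ is bounded below, so $M/L^2\to0$. By (22) and (30), $\Phi$ then satisfies the orthogonality condition for its parity. Positivity of the two forms, together with $w_\infty(0)=0\ne U'(0)$, forces $w_\infty=0$ and $\Phi=0$. Thus $b\to0$ and $W=0$. Now (32) gives $\frac12Q_+(v)=T+o(1)\ge\frac12+o(1)$, a contradiction. This proves (31).

**Coupling to the gain.** For $\Psi=(v,\nu)$ use the norm $\|\Psi\|^2=\|v\|^2+\|\nu\|^2/(2\sigma\Gamma)$, and put

$$S(\nu)=\int\big(\ell^2|\nu'|^2+(1+I_Su^2)|\nu|^2\big).$$

With this weight the leading coupling terms cancel:

$$-\operatorname{Re}\langle\mathbf A\Psi,\Psi\rangle=Q_+(v)+\frac{S(\nu)}{2\sigma}+\alpha_0\operatorname{Re}\int nuv\bar\nu.$$

One has $\sup|\nu|^2\le S(\nu)/2\ell$. By (18) and (30), $\int|nuv|\le CB\sqrt L\,N$. Since $B^2L/\ell\to0$, the last term is $o(1)N\sqrt{S(\nu)}$. For either parity, (31) gives

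$$-\operatorname{Re}\langle\mathbf A\Psi,\Psi\rangle\ge c\big(N^2+S(\nu)\big)-CL^{-4}M^2. \tag{33}$$

*Even perturbations.* Suppose $\mathbf A\Psi=\lambda\Psi$ with $\Psi\ne0$ and $\operatorname{Re}\lambda\ge0$. By (33), $M>0$ and

$$N+\sqrt{S(\nu)}\le CL^{-2}M,\qquad\operatorname{Re}\lambda\le CL^{-4}.$$

The field equation gives $|\operatorname{Im}\lambda|\,\|v\|\le\|u\nu\|\le CL^{-2}\|v\|$. Thus $\lambda$ is bounded.

Test the gain equation with $\chi=e^{-|x-L|/\ell}$, for which $S(\chi)\le2\ell+I_SP\le C\ell$. This yields

$$\Big|\int D\chi uv\Big|\le C\sqrt{\ell S(\nu)}\le C\sqrt\ell\,L^{-2}M.$$

On $[0,2L]$, $D\chi\to1$ uniformly. By (30) and $N\le CL^{-2}M$, the left side therefore equals $(1+o(1))\sqrt P\,M$. It follows that $PL^4/\ell\le C$. But $PL^4/\ell\sim2\varepsilon L^4/\sigma\to\infty$. No such eigenvalue exists, so both saddle-node and Hopf instabilities are excluded.

*Odd perturbations.* Let $\Psi_0=(u',n')$. Suppose that the eigenvalues with $\operatorname{Re}\lambda\ge0$ have total algebraic multiplicity greater than one. Passing to the quotient by $\Psi_0$, we find $\Psi\ne0$ orthogonal to $\Psi_0$ such that $\mathbf A\Psi-\lambda\Psi$ is a multiple of $\Psi_0$, with $\operatorname{Re}\lambda\ge0$. Then $\operatorname{Re}\langle\mathbf A\Psi,\Psi\rangle\ge0$.

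By (5) and (25), $\|n'\|^2\le\ell^{-2}\sup m\int m\le C/\ell$, whereas $\|u'\|\to\infty$. The orthogonality therefore gives $M\le C\|\nu\|\le C\sqrt{S(\nu)}$. The right side of (33) is then positive, a contradiction. So the translation eigenvalue is algebraically simple, and there is no drift instability.

**Phase perturbations.** Suppose that $\psi\ne0$ is real, even or odd, orthogonal to $u$, and satisfies $\langle\mathbf L_-\psi,\psi\rangle\le0$ along a subsequence. Normalize it by

$$\int_{-\infty}^L\psi''^2+\int_{-\infty}^0\rho\psi^2=1.$$

Since $1/(1+u^2)\ge\max(0,f'(u))$, (19) gives

$$\int_0^Ln\psi^2\ge\int_{-\infty}^L\psi''^2+\frac12\int_{-\infty}^0\rho\psi^2\ge\frac12.$$

A subsequence of $L^{-3/2}\psi(Ly)$ thus converges to a nonzero $W\in H_0^2(0,2)$ with $\int W''^2\le k^4\int W^2$. By (19) and (22), $W$ is orthogonal to $\varphi$. This contradicts (14). Hence zero is the lowest eigenvalue of $\mathbf L_-$, and it is simple.

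**Nonlinear stability.** We use the generalized principle of linearized stability [11, Theorem 2.1 and the remarks following it]. It applies to a parabolic equation with maximal $L^2$ regularity and a nonlinearity that is $C^1$ on the trace space. It requires an equilibrium with three properties:

- It lies on a finite-dimensional $C^1$ manifold of equilibria whose tangent space is the kernel of the linearization.
- Zero is a semisimple eigenvalue.
- All other spectrum has negative real part.

Such an equilibrium is stable in the trace space, and nearby solutions converge exponentially to a point of the manifold.

For (4), the principal part is self-adjoint and nonpositive on $L^2\times L^2$ with domain $H^4\times H^2$, so it has maximal regularity. The nonlinearity is smooth on the trace space $H^2\times H^1$. The manifold is generated by shifts and phase rotations, and the spectral conditions were proved above. This completes the proof of parts 1 and 3. ∎

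### V. Conclusions

1. As the gain diffusion grows, the pump range of stable bright solitons tends to the whole interval $1<D_0<1+\alpha_0$. No larger limit is possible. The lower end is approached at exactly the rate $(\ln^2d/d)^{2/9}$, up to constant factors.

2. For the parameters of [3], $\alpha_0=5$ and $I_S=0.1$, the limiting range is $1<D_0<6$. Without gain diffusion, (11) excludes solitons below $D_b\approx2.74$. The example in [3] at $D_0=2.7$, $d=5$ already lies slightly below this value.

3. Bistability is not needed. For large $d$, stable solitons exist for any pump $1<D_0<D_b$, where there is no upper branch to be modulated or to support fronts. They also exist in supercritical lasers with a saturable absorber, which have no stable soliton at $d=0$.

4. The stabilizing mechanism is saturation of the gain by the total power of the soliton. It holds the gain inside the soliton just above the linear loss, while the absorber keeps the background dark. It works for every fixed $\gamma>0$, including slow gain, although the diffusion required may depend on $\gamma$.

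5. The theorem concerns the one-dimensional, purely diffusive model at large $d$, and its constants have not been evaluated. It does not assert that the range grows monotonically at moderate $d$. Diffraction, two transverse dimensions and dark solitons are not covered.
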